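\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\title[Logarithmic bounds and localization for quasicrystals]{Logarithmic bounds of moments and Anderson localization for quasicrystals with many frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasicrystals, step functions, Green's function, sublinear bounds, quantum dynamics, Anderson localization.}
\subjclass[2020]{81Q10 (primary); 47B36, 52C23 (secondary)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
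\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators on $\Z$ whose potential is a step function sampled along a translation of a torus of large dimension. At large coupling and for most frequencies, we prove power law logarithmic bounds of moments for all phases, positivity of the Lyapunov exponent at all energies, and Anderson and dynamical localization for almost all phases. The potentials take finitely many values, and the spectrum has dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spreading of wave packets in one-dimensional quasicrystals. Given a bounded self-adjoint operator $H$ on $\ell^2(\Z)$, a finitely supported state $\phi$ and $p>0$, the spreading is measured by the moments
\[
\langle|X_H|^p_\phi\rangle(t)=\sum_{n\in\Z}|n|^p|(e^{-itH}\phi,\delta_n)|^2
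\]
and by their Abel averages
\[
\langle|\tilde X_H|^p_\phi\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}\langle|X_H|^p_\phi\rangle(t)\,dt .
\]
Our operators are quasi-periodic:
\begin{equation}\label{op}
(H_xu)(n)=u(n+1)+u(n-1)+\lambda v(x+n\alpha)u(n),\qquad x,\alpha\in\T^b .
\end{equation}

Damanik and Tcheremchantsev \cite{DT07,DT08} obtained upper bounds of moments for two quite different kinds of sampling functions $v$. The first kind consists of trigonometric polynomials with positive Lyapunov exponent, where the moments grow more slowly than any power of $t$. This was extended to rougher potentials and other base dynamics, with positivity of the exponent as a hypothesis \cite{JM17,HJ19}, and to long range operators \cite{JL21}. Logarithmic bounds were proved by Jitomirskaya--Powell \cite{JP22} and Shamis--Sodin \cite{SS21}. Liu \cite{Liu} showed that, in any dimension, a sublinear bound on the number of bad Green's functions gives an explicit power of $\ln t$. For analytic $v$, large $\lambda$ and almost every $\alpha\in\T^b$, the power was later lowered to $bp+\varepsilon$ \cite{LPT}. Liu and Wang \cite{LW26} showed that it cannot in general be less than $p$. The Green's function estimates behind these results come from the analyticity or Gevrey regularity of $v$, as do the localization theorems of \cite{BG00,Bou07,JLS20,CSZ26}.

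The second kind consists of step functions. These generate the cut-and-project sequences that model quasicrystals, the Fibonacci Hamiltonian being the standard example. With one frequency they are not insulators. Sturmian operators have purely singular continuous spectrum at every coupling, the Lyapunov exponent vanishes on the spectrum, and for frequencies of bounded density the averaged moments obey power law lower bounds \cite{BIST,DKL}. For step functions on $\T$ with rational discontinuities, the exponent vanishes on the spectrum for all irrational $\alpha$ and all $\lambda$ \cite{DL06}; see \cite{DP86} for the absence of eigenvalues in interval codings. The recent work \cite{JLS26} obtains localization after one of the two jumps of a Sturmian sampling function is smoothed, so that the potential takes a continuum of values.

Much less is known for step functions on $\T^b$ with $b\ge2$. Kotani's theorem \cite{Kot} gives a positive exponent for almost every energy, which says nothing on a spectrum of measure zero. Chaika, Damanik, Fillman and Gohlke \cite{CDFG} found, for almost every translation of $\T^2$, finitely valued sampling functions that behave as in the one-frequency case. Avila, Damanik and Zhang \cite{ADZ} constructed minimal subshifts with spectrum of positive measure. As far as we know, there has been no step function on a torus for which almost sure localization, logarithmic transport, or a positive exponent on the whole spectrum was proved.

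We prove that all three hold when there are enough frequencies. An example is the superposition of square waves
\begin{equation}\label{square}
v(x)=\sum_{i=1}^b2^{i-1}\chi_{[1/2,1)}(x_i),\qquad \lambda\ge 2^{b+2},
\end{equation}
with $b$ large and $\alpha$ outside a set of small measure.

Subharmonicity and Cartan's estimate are not available here. Nor is eigenvalue variation, since finite volume eigenvalues are locally constant in $x$. We use the discontinuities instead. Suppose the potential is known on $[-r,r]$. Then each coordinate $x_i$ is known to within about $1/r$, and it can still be moved across a discontinuity that changes the potential at one site at distance of order $r$. Thus each passage from $r$ to a fixed multiple of $r$ offers about $b$ independent binary choices. If the sites at that distance are good at the previous scale, at most one combination of these choices is resonant with a given energy. Multiplying over all such passages gives a large deviation estimate $\ell^{-cb}$ at scale $\ell$. This is only polynomial in $\ell$. But the number of words of length $\ell$, and hence of relevant energies, is also polynomial, with an exponent comparable to $b$. That allows us to remove a small set of frequencies and obtain a sublinear bound for all phases and all energies, which supplies the good sites for the next scale.

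Several ingredients come from earlier work. The multi-scale scheme goes back to Fr\"ohlich and Spencer \cite{FS83}. Lower bounds on eigenfunctions were used by Bourgain and Kenig \cite{BK05} to show that changing one Bernoulli variable moves an eigenvalue. The removal of double resonances through the frequency is due to Bourgain and Goldstein \cite{BG00}, and the removal of lacunary chains of resonances to Bourgain \cite{Bou07} (see also \cite{JLS20}). The passage from a sublinear bound to moments follows \cite{Liu,JL21,DT08}.

\section{Main results}

Fix an integer $M\ge2$. Divide $\T=[0,1)$ into the arcs $[j/M,(j+1)/M)$, and $\T^b$ into the $M^b$ products of such arcs. Throughout, $v:\T^b\to\R$ and $\lambda$ satisfy:
\begin{enumerate}
\item[a.] $v$ is constant on each of these cubes;
\item[b.] the values of $v$ on different cubes differ by at least $1$;
\item[c.] $\lambda\ge\max\{256,\,2K+5\}$, where $K=\max|v|$.
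\end{enumerate}
After rescaling, any assignment of distinct values satisfies b. Let $H_x$ be given by \eqref{op}, write $V_x(n)=\lambda v(x+n\alpha)$, and let $L(E)$ be the Lyapunov exponent.

\begin{theorem}\label{thm1}
For every $\varepsilon\in(0,1)$ there is $b_0=b_0(M,\varepsilon)$ with the following property. Let $b\ge b_0$, and let $v,\lambda$ satisfy {\rm a--c}. Then there is a set $\cA\subset\T^b$ with $\Leb(\cA)\ge1-\varepsilon$ such that for $\alpha\in\cA$, $p>0$ and finitely supported $\phi$,
\begin{equation}\label{mom}
\sup_{x\in\T^b}\langle|X_{H_x}|^p_\phi\rangle(t)\le C(\ln t)^{(1+\varepsilon)p},\qquad
\sup_{x\in\T^b}\langle|\tilde X_{H_x}|^p_\phi\rangle(T)\le C(\ln T)^{(1+\varepsilon)p}
\end{equation}
for all $t,T\ge2$, with $C$ independent of $t$ and $T$.
\end{theorem}

\begin{theorem}\label{thm2}
The number $b_0$ and the set $\cA$ in Theorem \ref{thm1} can be chosen so that the following also hold.
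\begin{enumerate}
\item For $\alpha\in\cA$, we have $L(E)\ge\frac12\ln\lambda$ for every $E\in\R$.
\item For $\alpha\in\cA$, all $x$ and all small $\eta>0$, the spectrum of $H_x$ is covered by $(\ln\frac1\eta)^{C}$ intervals of length $\eta$. In particular, its box and Hausdorff dimensions are zero.
\item For every $x\in\T^b$ and almost every $\alpha\in\cA$, the operator $H_x$ has pure point spectrum with exponentially decaying eigenfunctions, and $\sup_t\langle|X_{H_x}|^p_\phi\rangle(t)<\infty$ for all $p>0$ and all finitely supported $\phi$. Consequently, for almost every $\alpha\in\cA$ this is true for almost every $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Some lower bound on $b$ is necessary, since for $b=1$ the exponent vanishes on the spectrum \cite{DL06}. Our $b_0$ is very large, and we do not know whether $b=2$ suffices.
\item The set $\cA$ depends on $\lambda v$. As in \cite{Bou07,JLS20}, it is not given by an arithmetic condition.
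\item The proof uses the three-term recurrence to bound eigenfunctions from below. It does not cover long range hopping or lattices of higher dimension.
\end{enumerate}
\end{remark}

Both theorems follow from an estimate of Green's functions. For an interval $I\subset\Z$ with $|I|$ sites, let $H_I$ be the restriction of $H_x$ to $I$, and let $G_I=(H_I-E)^{-1}$. All these operators have spectrum in $[-\lambda K-2,\lambda K+2]$. Put $\cE=[-\lambda K-3,\lambda K+3]$. Given a large integer $A$, define
\begin{equation}\label{scales}
\ell_1=\lfloor2^{b/(50A)}\rfloor,\qquad \ell_{s+1}=\ell_s^A,\qquad \eta_s=\lambda^{-\ell_s^{1/3}}\qquad(s\ge1).
\end{equation}

\begin{definition}
Let $s\ge1$. A site $n$ is \emph{$s$-bad} for $(x,E)$ if there is an interval $J\subset[n-\ell_s,n+\ell_s]$ with
\[
|J|\ge\ell_s^{1/2}\qquad\text{and}\qquad\dist(E,\sigma(H_J))\le\eta_s .
\]
Let $\cB_s(\alpha,E)$ be the set of $x$ for which the site $0$ is $s$-bad. Thus $n$ is $s$-bad exactly when $x+n\alpha\in\cB_s(\alpha,E)$.
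\end{definition}

\begin{theorem}\label{thm3}
There are absolute constants $c>0$ and $k\in\mathbb N$ with the following property. Let $A\ge400k$, $\varepsilon>0$ and $b\ge b_0(M,A,\varepsilon)$, and let $v,\lambda$ satisfy {\rm a--c}. Then there is $\cA\subset\T^b$ with $\Leb(\cA)\ge1-\varepsilon$ such that for all $\alpha\in\cA$, $s\ge1$, $E\in\cE$ and $x\in\T^b$:
\begin{enumerate}
\item if $|I|\ge\ell_s$ and $I$ contains no $s$-bad site, then
\begin{equation}\label{decay}
|G_I(i,j)|\le\lambda^{\ell_s-|i-j|/2}\qquad(i,j\in I);
\end{equation}
\item $\Leb\cB_s(\alpha,E)\le\ell_s^{-cb}$;
\item an interval of diameter at most $\ell_{s+2}$ contains at most $\ell_s^{6k}$ sites that are $s$-bad.
\end{enumerate}
\end{theorem}

Part (2) is the large deviation estimate, and part (3) is the sublinear bound.

\section{Proof of Theorem \ref{thm3}}

The constants are chosen in the following order. Lemma \ref{typical} fixes absolute constants $B$ and $\Gamma$. We then set
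\begin{equation}\label{const}
\theta=\frac1{8B^2\Gamma},\qquad c=\frac{\theta}{144\ln\Gamma},\qquad k=\lceil14/c\rceil .
\end{equation}
Next comes $A\ge400k$, and finally $b$ is taken large in terms of $M$, $A$ and $\varepsilon$. Since $\ell_1$ is exponentially large in $b$, any fixed positive power of $\ell_s$, $s\ge1$, exceeds any fixed polynomial in $b$. Inequalities of this kind are used without comment. They are uniform in $s$, $v$ and $\lambda$.

We often use the Poisson formula. If $I=[a,a']$ and $(H_x-E)u=g$ on $I$, then
\begin{equation}\label{poisson}
u(i)=-G_I(i,a)u(a-1)-G_I(i,a')u(a'+1)+\sum_{j\in I}G_I(i,j)g(j),\qquad i\in I .
\end{equation}

\subsection{The inductive statements}

We add a level $s=0$. Put $\ell_0=1$, and call $n$ \emph{$0$-bad} if $|V_x(n)-E|<\lambda/2$. Let
\[
Q_s=2\ell_s^5,\qquad\gamma_0=\tfrac34,\qquad\gamma_s=\gamma_{s-1}-2\ell_s^{-1/4},
\]
so that $\gamma_s\ge\frac12$ for all $s$. For $s\ge0$, consider two properties of $\alpha$. Each is required for all $x\in\T^b$ and all $E\in\cE$.

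\begin{itemize}
\item[$(D_s)$] If $|I|\ge\ell_s$ and $I$ has no $s$-bad site, then $|G_I(i,j)|\le\lambda^{\ell_s-\gamma_s|i-j|}$ for $i,j\in I$.
\item[$(C_s)$] There are no $s$-bad sites $n_1,\dots,n_k$ with
\begin{equation}\label{chain}
|n_1|\ge Q_s,\qquad|n_{j+1}|\ge Q_s|n_j|\quad(1\le j<k),\qquad|n_k|\le\ell_{s+2}.
\end{equation}
\end{itemize}

Property $(D_0)$ holds for every $\alpha$. Indeed, the Neumann series gives $|G_I(i,j)|\le(4/\lambda)^{|i-j|}$, and $4/\lambda\le\lambda^{-3/4}$.

\begin{lemma}\label{count}
Assume $(C_s)$. Then for all $x$ and all $E\in\cE$:
\begin{enumerate}
\item the set $\{\ln|n|:\ n\text{ is $s$-bad},\ 1\le|n|\le\ell_{s+2}\}$ is covered by $k$ intervals of length $\ln Q_s$;
\item an interval of diameter at most $\ell_{s+2}$ has fewer than $2(2Q_s)^k$ sites that are $s$-bad.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=Q_s$. For (1), choose bad sites greedily: $n_1$ has the least modulus subject to $|n_1|\ge Q$, and $n_{j+1}$ has the least modulus subject to $|n_{j+1}|\ge Q|n_j|$. At most $k-1$ of them have modulus at most $\ell_{s+2}$. Take the intervals starting at $0$ and at these $\ln|n_j|$.

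For (2), we claim that any finite $S\subset\Z$ with $|S|\ge2(2Q)^{j-1}$ contains points $o,n_1,\dots,n_j$ with $n_1\ne o$ and $|n_{i+1}-o|\ge Q|n_i-o|$. This is clear for $j=1$. For the inductive step, divide the convex hull of $S$ into $2Q$ equal parts and apply the claim to the part with the most points. One of the two extreme points of $S$ is at distance at least $\frac12\operatorname{diam}S$ from $o$, and it extends the chain. If (2) failed, we could take $j=k+1$, discard $n_1$ and replace $x$ by $x+o\alpha$, contradicting $(C_s)$.
\end{proof}

\begin{lemma}\label{paving}
For $s\ge1$, properties $(D_{s-1})$ and $(C_{s-1})$ imply $(D_s)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_s$, $\ell'=\ell_{s-1}$, $h=\lceil\ell^{1/2}\rceil$, $r=\lfloor h/4\rfloor$ and $\gamma'=\gamma_{s-1}-\ell^{-1/4}$. Let $I$ be as in $(D_s)$, and let $S$ be the set of its $(s-1)$-bad sites. By Lemma \ref{count}, an interval of diameter $\ell$ contains at most $\ell^{1/10}$ points of $S$.

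Fix $j\in I$ and define
\[
\rho(i)=\gamma'\Leb\bigl([j,i]\setminus(S+[-2h,2h])\bigr),
\]
where $[j,i]$ is the real segment between $j$ and $i$. The function $\rho$ is $\gamma'$-Lipschitz and is constant on each component of $S+[-2h,2h]$. Moreover,
\begin{equation}\label{weight}
\rho(i)\ge\gamma'|i-j|-4h\ell^{1/10}\Bigl(\frac{|i-j|}{\ell}+2\Bigr)\ge\gamma_s|i-j|-\ell^{3/4}.
\end{equation}
Let $(H_I-E)u=\delta_j$, extend $u$ by zero, and put $U=\max_i\lambda^{\rho(i)}|u(i)|$.

If $i\in I$ and $\dist(i,S)>r$, then $(D_{s-1})$ applies to $I\cap[i-r,i+r]$, and \eqref{poisson} gives
\begin{equation}\label{local}
|u(i)|\le\lambda^{\ell'}\mathbf 1_{|i-j|\le r}+\lambda^{\ell'-\gamma_{s-1}r}\bigl(|u(i-r-1)|+|u(i+r+1)|\bigr).
\end{equation}
Since $r\ell^{-1/4}\ge\ell'+2$, it follows that
\begin{equation}\label{half}
\lambda^{\rho(i)}|u(i)|\le\lambda^h+U/2 .
\end{equation}

If $i\in I$ and $\dist(i,S)\le r$, let $J$ be the component of $\{n\in I:\dist(n,S)\le h\}$ containing $i$. The sparseness of $S$ gives $h\le|J|\le\ell$. As $i$ is not $s$-bad, $\|G_J\|\le\eta_s^{-1}$. Apply \eqref{poisson} on $J$, and then apply \eqref{local} at the sites of $I$ adjacent to $J$. The weight $\rho$ equals $\rho(i)$ at all the sites that occur, and a source term occurs only if $\rho(i)=0$. Hence
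\[
\lambda^{\rho(i)}|u(i)|\le\eta_s^{-1}\bigl(1+2\lambda^{\ell'}+4\lambda^{\ell'-r/2}U\bigr),
\]
and \eqref{half} holds again.

The same argument without the source shows that $H_I-E$ is injective, so $u$ exists. From \eqref{half} we get $U\le2\lambda^h$. Together with \eqref{weight}, this proves $(D_s)$.
\end{proof}

\subsection{The initial set of frequencies}

For an integer $B\ge2$ put $\Gamma=1400B^2$ and $r_m=\Gamma^m$. Let $\omega$ be irrational, with partial quotients $a_j$ and convergent denominators $q_j$. We call $m$ \emph{regular for $\omega$} if $q_{j+1}\le Bq_j$ whenever $[q_j,q_{j+1}]$ meets $[r_m,2r_{m+1}]$.

\begin{lemma}\label{typical}
There are absolute constants $B,n_0$ and a set $\mathcal G\subset\T$ of irrationals with $\Leb(\mathcal G)\ge0.95$ such that, for $\omega\in\mathcal G$ and $n\ge n_0$, at most $n/50$ of the integers $m\in[1,n]$ fail to be regular for $\omega$.
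\end{lemma}

\begin{proof}
If $q_{j+1}>Bq_j$, then $a_{j+1}\ge B$, and this $j$ spoils at most $3+\ln(a_{j+1}+1)$ values of $m$. Since $q_j\ge2^{(j-1)/2}$, only indices $j\le Cn\ln\Gamma$ affect $m\le n$. The Gauss measure of $\{a_1=a\}$ is $O(a^{-2})$. By the ergodic theorem for the Gauss map, for almost every $\omega$ the upper density of the non-regular $m$ is at most
\[
C\ln\Gamma\sum_{a\ge B}\frac{3+\ln(a+1)}{a^2}=O\Bigl(\frac{\ln^2B}{B}\Bigr).
\]
Fix $B$ so that this is less than $1/50$, and then take $n_0$ large.
\end{proof}

Let $\alpha_i$ be irrational. A \emph{cut of time $n$} in the $i$th coordinate is a point $y\in\T$ with $M(y+n\alpha_i)\in\Z$. There are $M$ cuts of each time, and cuts of different times are distinct. The cuts of times $|n|\le r_m$ divide the $i$th circle into half-open \emph{arcs of level $m$}. Products of such arcs are \emph{boxes of level $m$}. We use two facts about them. The restriction of $V_x$ to $[-r_m,r_m]$ depends only on the box of level $m$ containing $x$. If one side of this box is replaced by the adjacent arc across a cut of time $n$, then that restriction changes at the site $n$ and nowhere else.

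\begin{lemma}\label{arcs}
Let $m$ be regular for $M\alpha_i$. Then in the $i$th coordinate:
\begin{enumerate}
\item arcs of level $m$ have length at most $2B/(Mr_m)$;
\item arcs of level $m+1$ have length at least $1/(4BMr_{m+1})$;
\item every arc of level $m$ contains in its interior a cut with time in $(r_m,r_{m+1}/100]$, and also a cut with time in $[-r_{m+1}/100,-r_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=M\alpha_i$. The cuts are the preimages of the points $-n\omega$ under multiplication by $M$. Let $r\in[r_m,2r_{m+1}]$ be an integer and let $q_j\le r<q_{j+1}$, so that $q_j>r/B$ and $q_{j+1}\le Br$. For $0<n\le r$, the distance $\|n\omega\|$ from $n\omega$ to $\Z$ is at least $1/(2q_{j+1})\ge1/(2Br)$. Any $r$ consecutive points of the orbit of $\omega$ leave gaps of length at most $3/q_j\le3B/r$.

Taking $r=2r_m$ and $r=2r_{m+1}$ gives (1) and (2). It also shows that arcs of level $m$ have length at least $1/(4BMr_m)$. For (3), take $r=r_{m+1}/100-r_m\ge13B^2r_m$, for which $3B/r<1/(4Br_m)$.
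\end{proof}

Let $\cA_0$ be the set of $\alpha\in\T^b$ such that all $\alpha_i$ are irrational, $M\alpha_i\in\mathcal G$ for at least $0.9b$ indices $i$, and $(C_0)$ holds.

\begin{lemma}\label{initial}
$\Leb(\cA_0)\to1$ as $b\to\infty$, uniformly in $v$ and $\lambda$.
\end{lemma}

\begin{proof}
By the law of large numbers, it suffices to consider $(C_0)$. Fix distinct integers $n_1,\dots,n_{24}$. If $y,\omega$ are independent and uniform in $\T$, then the points $y+n_j\omega$ are pairwise independent and uniform. By Chebyshev's inequality, they all miss $[0,\frac14)$ with probability at most $\frac18$. If the points $n_j\omega$ lie in an arc of length $\frac12$, then this event occurs for a set of $y$ of measure at least $\frac14$. So the set of such $\omega$ has measure at most $\frac12$.

By assumption b, the equalities $V_x(n_1)=\dots=V_x(n_{24})$ force all the points $x+n_j\alpha$ into one cube. Hence the set of $\alpha$ for which they hold for some $x$ has measure at most $2^{-b}$. For given $(x,E)$, the potential takes the same value at all $0$-bad sites. Since $k\ge24$ and $\ell_2\le2^{b/50}$, property $(C_0)$ fails on a set of measure at most $(2\ell_2+1)^{24}2^{-b}\le3^{24}2^{-b/2}$.
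\end{proof}

\subsection{The large deviation estimate}

In this subsection $s\ge1$ and $E\in\cE$ are fixed, and $\alpha\in\cA_0$ satisfies $(D_{s-1})$ and $(C_{s-1})$. Write $\ell=\ell_s$, $\ell'=\ell_{s-1}$, $\eta=\eta_s$, and put
\[
D=2\ell'+5,\qquad n_*=\Bigl\lfloor\frac{\ln\ell}{4\ln\Gamma}\Bigr\rfloor,\qquad\cM_0=\{m\in\Z:\ n_*/2<m\le n_*\}.
\]
Then
\begin{equation}\label{sizes}
|\cM_0|\ge\frac{\ln\ell}{9\ln\Gamma},\qquad D\le\ell^{1/100},\qquad\ell^{1/9}\le r_m<r_{m+1}\le\Gamma\ell^{1/4}\quad(m\in\cM_0).
\end{equation}
Call $m$ \emph{clear for $x$} if there is no $(s-1)$-bad site $n$ with $r_m\le|n|\le r_{m+1}$.

For an interval $J\ni0$, let $Y(J)$ be the set of $x$ such that $H_J$ has an eigenvalue within $\eta$ of $E$ with a real eigenvector $\psi$ satisfying $\psi(0)=1=\max|\psi|$. The next lemma says that an isolated change of the potential destroys such a resonance, whatever happens farther to the right.

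\begin{lemma}\label{flip}
Let $J\supset[0,\ell^{1/2}/3]\cap\Z$, $m\in\cM_0$, $N=r_{m+1}$ and $r_m<n\le N/100$. Suppose that $m$ is clear for both $x$ and $x'$, that $V_x(n)\ne V_{x'}(n)$, and that $V_x=V_{x'}$ on $[-N,n+D]\setminus\{n\}$. Then $x$ and $x'$ cannot both belong to $Y(J)$.
\end{lemma}

\begin{proof}
Suppose they do. Let $\psi,\psi'$ be the eigenvectors, extended by zero, and let $E_1,E_1'$ be the eigenvalues. We estimate $\psi$; the same bounds hold for $\psi'$. By \eqref{sizes}, $\ell'$ and $D$ are negligible compared with $N$, and $N$ is negligible compared with $\ell^{1/3}$.

Apply \eqref{poisson} and $(D_{s-1})$ on $[n+1,N-1]\subset J$, with $g=(E_1-E)\psi$. For $n<i\le n+D+1$ we obtain
\begin{align}
|\psi(i)|&\le\lambda^{\ell'-(i-n-1)/2}|\psi(n)|+\lambda^{\ell'-(N-1-i)/2}+N\lambda^{\ell'}\eta\notag\\
&\le\lambda^{\ell'-(i-n-1)/2}|\psi(n)|+\lambda^{-N/3}.\label{right}
\end{align}
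The one-step transfer matrices at energy $E_1$ and their inverses have norm at most $2\lambda K+4\le\lambda^2$. Since $\psi(0)=1$, this gives
\[
|\psi(n)|+|\psi(n+1)|\ge\lambda^{-2n}\ge\lambda^{-N/50}.
\]
Combining this with \eqref{right} for $i=n+1$, we find
\begin{equation}\label{lower}
|\psi(n)|\ge\lambda^{-N/40}.
\end{equation}
By \eqref{right}, \eqref{lower} and the choice of $D$,
\begin{equation}\label{drop}
|\psi(n+D)|,\ |\psi(n+D+1)|\le2\lambda^{-2}|\psi(n)| .
\end{equation}

Let $W(j)=\psi(j)\psi'(j+1)-\psi(j+1)\psi'(j)$. We claim that there is $a\in J\cap[-N,0]$ with
\begin{equation}\label{left}
|W(a-1)|\le2\lambda^{-N/6}.
\end{equation}
If the left endpoint of $J$ is at least $-N/2$, take it as $a$; then $W(a-1)=0$. Otherwise take $a=-N/4$, and use \eqref{poisson} and $(D_{s-1})$ on $[-N/2,-r_m]\subset J$. The sites $a-1$ and $a$ are at distance at least $N/5$ from both ends. So at these sites $|\psi|$ and $|\psi'|$ are at most $2\lambda^{\ell'-N/10}+N\lambda^{\ell'}\eta\le\lambda^{-N/12}$. This proves \eqref{left}.

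For $j\in J$, the eigenvalue equations give
\[
W(j)-W(j-1)=\bigl(V_x(j)-V_{x'}(j)+E_1'-E_1\bigr)\psi(j)\psi'(j).
\]
Sum over $a\le j\le n+D$. In this range the potentials differ only at $n$, and there by at least $\lambda$. By \eqref{drop} and \eqref{left},
\[
\lambda|\psi(n)\psi'(n)|\le8\lambda^{-4}|\psi(n)\psi'(n)|+2\lambda^{-N/6}+2N\eta .
\]
This contradicts $|\psi(n)\psi'(n)|\ge\lambda^{-N/20}$, which follows from \eqref{lower}.
\end{proof}

\begin{lemma}\label{ldt}
Under the assumptions of this subsection, $\Leb\cB_s(\alpha,E)\le\ell^{-cb}$.
\end{lemma}

\begin{proof}
There are at most $(2\ell+1)^3$ choices of a resonant interval in $[-\ell,\ell]$ and of a site at which the modulus of the eigenvector is largest. Translate that site to $0$. The interval then extends at least $\ell^{1/2}/3$ to one side of $0$. We treat the right side; the left side is handled in the same way with negative times. It suffices to prove
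\begin{equation}\label{goal}
\Leb Y(J)\le\ell^{2-2cb}\qquad\text{whenever }J\supset[0,\ell^{1/2}/3]\cap\Z .
\end{equation}

\emph{Step 1: half of the levels can be used.} Let $\mathcal R_m$ be the set of $i$ for which $m$ is regular for $M\alpha_i$, and let $\cM_1=\{m\in\cM_0:|\mathcal R_m|\ge b/2\}$. Since $\alpha\in\cA_0$, the average of $|\mathcal R_m|$ over $\cM_0$ is at least $0.9\cdot0.96\,b$. Hence $|\cM_1|\ge\frac23|\cM_0|$.

By Lemma \ref{count}(1), for each $x$ the number of $m\in\cM_0$ that are not clear is at most
\[
k\Bigl(2+\frac{\ln Q_{s-1}}{\ln\Gamma}\Bigr)\le2k+\frac{6k}{A}\,\frac{\ln\ell}{\ln\Gamma}\le\frac16|\cM_0| .
\]
Here we used $A\ge400k$. Therefore $Y(J)$ is the union of the sets
\[
Y_\cM=\{x\in Y(J):\ \text{every }m\in\cM\text{ is clear for }x\},
\]
taken over $\cM\subset\cM_1$ with $|\cM|\ge\frac12|\cM_0|$. There are at most $2^{|\cM_0|}\le\ell$ such $\cM$.

\emph{Step 2: the available changes are usually far apart.} Let $m\in\cM_1$. For each $i\in\mathcal R_m$ and each arc $P_i$ of level $m$ in the $i$th coordinate, use Lemma \ref{arcs}(3) to fix an interior cut with time $\nu_i(P_i)\in(r_m,r_{m+1}/100]$. Call a box $P=\prod_iP_i$ of level $m$ \emph{spread} if there is $\cI\subset\mathcal R_m$ with $|\cI|\ge b/4$ such that the times $\nu_i(P_i)$, $i\in\cI$, are pairwise more than $D$ apart.

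Choose $x$ uniformly in $\T^b$, and let $P$ be its box. The variables $\nu_i(P_i)$ are independent. By Lemma \ref{arcs}(1), each takes any given value with probability at most $2B/r_m$. Suppose $P$ is not spread, and take a maximal subset of $\mathcal R_m$ whose times are pairwise more than $D$ apart. It omits at least $b/4$ indices of $\mathcal R_m$, and each omitted time is within $D$ of a chosen one. Summing over the possible subsets and conditioning on their times, we get
\begin{equation}\label{crowded}
\Leb\{x:\ \text{the box of level $m$ of $x$ is not spread}\}\le2^b\Bigl(\frac{2Bb(2D+1)}{r_m}\Bigr)^{b/4}\le\ell^{-b/48}.
\end{equation}

\emph{Step 3: the gain at one level.} Let $m\in\cM$, and let $P$ be a spread box of level $m$ with corresponding set $\cI$. We claim that the boxes of level $m+1$ in $P$ which meet $Y_\cM$ have total measure at most
\begin{equation}\label{gain}
(1-\theta)^{b/4}\Leb(P).
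\end{equation}
For $i\in\cI$, let $P_i^-,P_i^+\subset P_i$ be the two arcs of level $m+1$ adjacent to the chosen cut. By Lemma \ref{arcs} and \eqref{const}, their lengths satisfy $|P_i^\pm|\ge\theta|P_i|$. Call two boxes of level $m+1$ in $P$ equivalent if one is obtained from the other by interchanging $P_i^-$ and $P_i^+$ for some indices $i\in\cI$.

On $[-r_{m+1},r_{m+1}]$, the potentials of two distinct equivalent boxes differ exactly on a nonempty subset of $\{\nu_i(P_i):i\in\cI\}$. If $n$ is the least element of that subset, then the others exceed $n+D$. By Lemma \ref{flip}, at most one box in each equivalence class meets $Y_\cM$. The measure in question is therefore at most the sum, over all classes, of the largest measure of a box in the class. This sum factors over the coordinates and equals
\[
\prod_{i\in\cI}\bigl(|P_i|-\min\{|P_i^-|,|P_i^+|\}\bigr)\prod_{i\notin\cI}|P_i| .
\]
This proves \eqref{gain}.

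\emph{Step 4: iteration.} Let $Y'_\cM$ consist of those $x\in Y_\cM$ whose box of level $m$ is spread for every $m\in\cM$. Let $\mu_m$ be the total measure of the boxes of level $m$ that meet $Y'_\cM$. We always have $\mu_{m+1}\le\mu_m$, and \eqref{gain} gives $\mu_{m+1}\le(1-\theta)^{b/4}\mu_m$ for $m\in\cM$. By \eqref{sizes} and \eqref{const},
\[
\Leb Y'_\cM\le\exp\Bigl(-\frac{\theta b}{4}\cdot\frac{\ln\ell}{18\ln\Gamma}\Bigr)=\ell^{-2cb}.
\]
With Step 1 and \eqref{crowded}, this yields $\Leb Y(J)\le\ell^{1-2cb}+|\cM_0|\ell^{-b/48}$, and \eqref{goal} follows.
\end{proof}

It is important that $c$ does not depend on $k$ or $A$. This is what allowed us to choose $k$ in terms of $c$.

\subsection{Removal of frequencies}

For $s\ge1$, let $\cA_s$ be the set of $\alpha\in\cA_{s-1}$ which satisfy $(C_s)$ and
\begin{equation}\label{dc}
\|nM\alpha_i\|\ge\ell_s^{-2}\qquad(0<|n|\le2\ell_s,\ 1\le i\le b).
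\end{equation}
By induction and Lemma \ref{paving}, every $\alpha\in\cA_{s-1}$ satisfies $(D_0),\dots,(D_s)$. In particular, Lemma \ref{ldt} applies to it at level $s$.

We record a count. For fixed $\alpha$, the restriction of $V_x$ to $[-\ell_s,\ell_s]$ is one of at most $(M(2\ell_s+1))^b$ words. So the set $\Sigma_s$ of all eigenvalues of all $H_J$, with $J\subset[-\ell_s,\ell_s]$ and $x\in\T^b$, satisfies
\begin{equation}\label{sigma}
|\Sigma_s|\le(M(2\ell_s+1))^b(2\ell_s+1)^3\le\ell_s^{2b}.
\end{equation}

Divide the frequency torus into cubes of side $\ell_s^{-4}$.

\begin{lemma}\label{freeze}
Write $\ell=\ell_s$. Let $\Omega$ be one of these cubes, and suppose it contains some $\alpha^0\in\cA_{s-1}$ satisfying \eqref{dc}. Let $\cB^*(E)$ be the closed $3\ell^{-3}$-neighborhood of $\cB_s(\alpha^0,E)$ in the maximum metric. Then:
\begin{enumerate}
\item for $\alpha\in\Omega$, the closed $2\ell^{-3}$-neighborhood of $\cB_s(\alpha,E)$ is contained in $\cB^*(E)$;
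\item $\Leb\cB^*(E)\le2\ell^{-cb}$ for $E\in\cE$;
\item there are at most $\ell^{3b}$ different sets $\cB^*(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha^0$, the cuts of times $|n|\le\ell$ are at least $1/(M\ell^2)$ apart in each coordinate. As $\alpha$ moves in $\Omega$, each of them moves by at most $\ell^{-3}$. So their cyclic order is unchanged, the same words occur on $[-\ell,\ell]$, and the faces of the box carrying a given word move by at most $\ell^{-3}$. Whether $0$ is $s$-bad depends only on this word and on $E$. This gives (1).

The set $\cB_s(\alpha^0,E)$ is a disjoint union of boxes with sides at least $1/(M\ell^2)$. Enlarging them multiplies their measure by at most $(1+6M/\ell)^b\le2$, so (2) follows from Lemma \ref{ldt}. Finally, $\cB_s(\alpha^0,E)$ changes only when $E$ crosses a point of $\Sigma_s\pm\eta_s$. Thus (3) follows from \eqref{sigma}.
\end{proof}

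We also need an elementary fact. Let $\alpha$ be uniformly distributed in a cube of side $a$, and let $|n|a\ge\ell_s$. Then the law of $x+n\alpha$ on $\T^b$ has density at most $(1+1/\ell_s)^b\le2$. Consequently,
\begin{equation}\label{equi}
\operatorname{Prob}\{x+n\alpha\in\cB^*(E)\}\le4\ell_s^{-cb}.
\end{equation}

\begin{lemma}\label{remove}
$\Leb(\cA_{s-1}\setminus\cA_s)\le4b\ell_s^{-1}+\ell_s^{-b}$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_s$. Condition \eqref{dc} fails on a set of measure at most $4b/\ell$. It remains to show that $(C_s)$ fails on a fraction at most $\ell^{-b}$ of each cube $\Omega$ as in Lemma \ref{freeze}.

Fix a point $x^*$ of the grid of spacing $\ell^{-3}$ in $\T^b$, one of the sets $\cB^*=\cB^*(E)$, and integers $n_1,\dots,n_k$ satisfying \eqref{chain}. Let $Z$ be the set of $\alpha\in\Omega$ such that, for each $j$, the closed $\ell^{-3}$-ball about $x^*+n_j\alpha$ lies in $\cB^*$. By Lemma \ref{freeze}(1), each $\alpha\in\Omega$ violating $(C_s)$ belongs to one of these sets $Z$.

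Put $h_0=\ell^{-4}$. Choose successively $h_j$ with $\frac12\ell^{-3}\le|n_j|h_j\le\ell^{-3}$ and $h_{j-1}/h_j\in\mathbb N$. This is possible because \eqref{chain} gives $|n_j|h_{j-1}\ge\ell$. We obtain nested partitions of $\Omega$ into cubes of side $h_j$. If a cube of side $h_j$ meets $Z$, then $x^*+n_j\alpha\in\cB^*$ for all $\alpha$ in it. By \eqref{equi}, such cubes fill a fraction at most $4\ell^{-cb}$ of any cube of side $h_{j-1}$. Therefore
\[
\Leb(Z)\le(4\ell^{-cb})^k\Leb(\Omega).
\]
There are $\ell^{3b}$ choices of $x^*$, at most $\ell^{3b}$ choices of $\cB^*$, and at most $(3\ell^{A^2})^k$ choices of the $n_j$. The total fraction is at most
\[
\ell^{6b}\bigl(12\ell^{A^2-cb}\bigr)^k\le\ell^{6b-cbk/2}\le\ell^{-b},
\]
because $b$ is large and $ck\ge14$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Let $\cA=\bigcap_{s\ge0}\cA_s$. By Lemmas \ref{initial} and \ref{remove}, $\Leb(\cA)\ge1-\varepsilon$ for large $b$. For $\alpha\in\cA$, part (1) follows from $(D_s)$, and part (2) is Lemma \ref{ldt}. Part (3) follows from Lemma \ref{count}(2), since $2(4\ell_s^5)^k\le\ell_s^{6k}$.
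\end{proof}

\section{Applications}

Given $\varepsilon$, fix an integer $A\ge400k$ with $1-7k/A\ge1/(1+\varepsilon)$. Let $b$ be large, and let $\cA$ be the set constructed above.

For $I=[a,a']$, Cramer's rule gives $|(H_I-z)^{-1}(a,a')|=|\det(H_I-z)|^{-1}$. So if $|I|\ge\ell_s$ and $I$ has no $s$-bad site for $(x,E)$, then \eqref{decay} yields
\begin{equation}\label{det}
|\det(H_I-z)|\ge|\det(H_I-E)|\ge\lambda^{(|I|-1)/2-\ell_s}\qquad\text{whenever }\Re z=E\in\cE .
\end{equation}
The first inequality holds because the eigenvalues of $H_I$ are real.

\subsection{Logarithmic bounds of moments}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $t\ge2$. Let $\mathcal C$ be the boundary of the rectangle $\{\Re z\in\cE,\ |\Im z|\le1/t\}$. On $\mathcal C$, the resolvents of $H_x$ and of all its restrictions have norm at most $t$, and $|e^{-itz}|\le e$. In this proof, Green's functions are evaluated at $z\in\mathcal C$.

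Let $R$ be large, with $\operatorname{supp}\phi\subset(-R/2,R/2)$, and choose $s\ge1$ with $\ell_{s+1}\le R<\ell_{s+2}$. By Theorem \ref{thm3}(3), the interval $[R/2,R]$ has at most $R^{6k/A}$ sites that are $s$-bad for $(x,\Re z)$. So it contains an interval $I=[a,a']$ with $|I|\ge R^{1-7k/A}$ and no such site. Since $\ell_s\le R^{1/A}$, \eqref{det} gives
\[
|G_I(a',a)|\le\exp\bigl(-R^{1/(1+\varepsilon)}\bigr).
\]
For $j<a$ and $n>a'$, two applications of the resolvent identity give
\[
G_\Z(n,j)=G_{[a,\infty)}(n,a'+1)\,G_I(a',a)\,G_\Z(a-1,j).
\]
The negative half-line is treated in the same way. Hence
\[
\|\chi_{\{|n|>R\}}(H_x-z)^{-1}\phi\|\le Ct^2\exp\bigl(-R^{1/(1+\varepsilon)}\bigr),\qquad z\in\mathcal C .
\]
Integrating against $e^{-itz}$ over $\mathcal C$, we obtain
\[
\|\chi_{\{|n|>R\}}e^{-itH_x}\phi\|\le Ct^2\exp\bigl(-R^{1/(1+\varepsilon)}\bigr),
\]
uniformly in $x$. Put $R_t=(C_1\ln t)^{1+\varepsilon}$ with $C_1$ large. The sites $|n|\le R_t$ contribute at most $R_t^p\|\phi\|^2$ to the moment. By the last estimate with $R=2^jR_t$, $j\ge0$, the remaining sites contribute a bounded amount. This proves the first bound in \eqref{mom}. The second follows by integration in $t$, since the moments are bounded for $0\le t\le2$.
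\end{proof}

\subsection{The Lyapunov exponent and the spectrum}

\begin{proof}[\bf Proof of Theorem \ref{thm2}(1) and (2)]
Let $E\in\cE$ and $N=\ell_s^2$. By Theorem \ref{thm3}(2), the interval $[1,N]$ has no $s$-bad site for $x$ outside a set of measure $\ell_s^{2-cb}$. The transfer matrix over $[1,N]$ has norm at least $1$, and $\det(E-H_{[1,N]})$ is one of its entries. Integrate the logarithm of the norm, use \eqref{det}, and let $s\to\infty$. This gives $L(E)\ge\frac12\ln\lambda$. The modulus of the determinant increases as $E$ moves away from $\cE$, so the bound holds for all real $E$.

Next, suppose $E\in\cE$ and $\dist(E,\Sigma_s)>\eta_s$. Then no site is $s$-bad. By \eqref{decay}, $\|G_I\|$ is bounded uniformly over all long intervals $I$, and therefore $E\notin\sigma(H_x)$. By \eqref{sigma}, $\sigma(H_x)$ is covered by $\ell_s^{2b}$ intervals of length $2\eta_s$. Given a small $\eta$, choose $s$ with $2\eta_s\le\eta<2\eta_{s-1}$. Then $\ln\frac1\eta\ge\ell_{s-1}^{1/3}$, so $\ell_s^{2b}\le(\ln\frac1\eta)^{6Ab}$.
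\end{proof}

\subsection{Localization}

\begin{lemma}\label{double}
Fix $x\in\T^b$. For almost every $\alpha\in\cA$, the following holds for all large $s$ and all $E\in\cE$. Either $[-10\ell_s,10\ell_s]$ contains no $s$-bad site, or there is no $s$-bad site $n$ with $2\ell_s^5\le|n|\le\ell_s^{6A}$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_s$, and consider the frequency cubes of side $\ell^{-4}$. Discard those that meet one of the hyperplanes $M(x_i+n\alpha_i)\in\Z$ with $1\le i\le b$ and $0<|n|\le11\ell$. Their total measure is at most $CMb\ell^{-2}$.

Let $\Omega$ be a remaining cube that meets $\cA$, so that Lemma \ref{freeze} applies. The restriction of $V_x$ to $[-11\ell,11\ell]$ is the same for all $\alpha\in\Omega$. Let $F$ be the set of eigenvalues of the operators $H_J$ with $J\subset[-11\ell,11\ell]$. It is independent of $\alpha\in\Omega$, and $|F|\le C\ell^3$.

If $[-10\ell,10\ell]$ contains an $s$-bad site for $(x,E)$, then $|E-E'|\le\eta_s$ for some $E'\in F$. In that case
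\[
\cB_s(\alpha,E)\subset\cB_s(\alpha,E'-\eta_s)\cup\cB_s(\alpha,E'+\eta_s)\subset\cB^*(E'-\eta_s)\cup\cB^*(E'+\eta_s).
\]
Apply \eqref{equi} to each of the energies $E'\pm\eta_s\in\cE$ and each $n$ with $2\ell^5\le|n|\le\ell^{6A}$. The alternative fails for some $E$ on a fraction at most $C\ell^{3+6A-cb}$ of $\Omega$. Both bounds are summable in $s$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}(3)]
Fix $x$, and let $\alpha$ be as in Lemma \ref{double}. For large $|n|$, choose $s$ with $4\ell_s^5\le|n|<4\ell_{s+1}^5$, and put $n_\pm=n\pm(\lfloor|n|/2\rfloor+1)$. All sites strictly between $n_-$ and $n_+$ have modulus in $[2\ell_s^5,\ell_s^{6A}]$. By Lemma \ref{double}, \eqref{decay} and \eqref{poisson}, every solution of $H_x\psi=E\psi$ with $E\in\cE$ satisfies at least one of the following:
\begin{align}
|\psi(m)|&\le\lambda^{-3\ell_s}\bigl(|\psi(-10\ell_s-1)|+|\psi(10\ell_s+1)|\bigr)\quad\text{for all }|m|\le\ell_s,\label{alt1}\\
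|\psi(n)|&\le\lambda^{-|n|/5}\bigl(|\psi(n_-)|+|\psi(n_+)|\bigr).\label{alt2}
\end{align}
If $\psi$ is nonzero and polynomially bounded, then \eqref{alt1} is false for all large $s$. So \eqref{alt2} holds for all large $|n|$, and $\psi$ decays exponentially. Spectrally almost every energy has a nonzero polynomially bounded solution (see \cite{CFKS}). Hence $H_x$ has an orthonormal basis $\{\psi_j\}$ of exponentially decaying eigenfunctions.

Now fix $m$ and let $|n|$ be large. Apply \eqref{alt1} or \eqref{alt2} to each $\psi_j$, and use $\sum_j|\psi_j(i)\psi_j(i')|\le1$ for all $i,i'$. We get
\[
\sup_t|(e^{-itH_x}\delta_m,\delta_n)|\le\sum_j|\psi_j(m)\psi_j(n)|\le2\lambda^{-3\ell_s}+2\lambda^{-|n|/5}.
\]
Since $\ell_s\ge|n|^{1/(6A)}$, all moments are bounded in time. The last assertion of the theorem follows from Fubini's theorem, applied to the Borel set of pairs $(x,\alpha)$ for which the conclusion of Lemma \ref{double} fails.
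\end{proof}

\end{document}
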